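\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Ex}{\mathcal E}
\newcommand{\La}{\mathcal L}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{A universal Fourier multiplier from $L^p$ to $L^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<q<\infty$ with $p,q\neq2$. We construct a scalar Fourier multiplier operator from $L^p(\R^d)$ to $L^q(\R^d)$ with the following property. If it extends boundedly to functions with values in a Banach space $X$, then so does every bounded operator from an $L^p$-space to an $L^q$-space. Hence the scalar $L^p$-$L^q$ multiplier theory carries over to $X$ exactly when $X$ satisfies the Marcinkiewicz--Zygmund inequality for $(p,q)$.

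The exponent $2$ cannot be included. For each even $q\geq4$ we construct a Banach space to which all Fourier multipliers from $L^2$ to $L^q$ extend, although some bounded operator from $L^2$ to $L^q$ does not.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator from $L^p(\mu)$ to $L^q(\nu)$ and let $X$ be a Banach space. Write $\|T\|_X\in[0,\infty]$ for the norm of $T\otimes I_X$ from $L^p(\mu;X)$ to $L^q(\nu;X)$, and say that $T$ \emph{extends to $X$} if this norm is finite. A basic task in vector-valued harmonic analysis is to decide which Fourier multiplier operators
\[
T_mf=\F^{-1}(m\wh f\,)
\]
extend to which spaces.

For $p=q=2$, all multipliers extend to $X$ only if $X$ is isomorphic to a Hilbert space (see \cite{Arh} and the references there). Kwapie\'n \cite{Kwa} showed that all operators on $L^p$ extend to $X$ if and only if $X$ is isomorphic to a subspace of a quotient of an $L^p$-space. For the much smaller class of Mihlin multipliers the relevant condition is the UMD property, and one operator, the Hilbert transform, tests the whole class (see \cite{HNVW}).

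For $p<q$ the scalar theory includes H\"ormander's theorem on symbols in weak $L^r$ \cite{Hor}, dispersive estimates and the Stein--Tomas theorem. In \cite{RV} Rozendaal and Veraar proved $L^p$-$L^q$ multiplier theorems without smoothness assumptions, using type and cotype, Fourier type, or $p$-convexity and $q$-concavity. They also asked for a classification of the spaces in which their theorems hold. Different multipliers lead to different conditions. Those with positive kernels extend to every space. The symbol $e^{i|\xi|^2}$, for $q=p'$, requires Fourier type $p$. The sharp type assumption for a Gaussian form of the Stein--Tomas theorem was recently found in \cite{SS}.

In this article we ask which spaces inherit \emph{all} scalar $L^p$-$L^q$ multiplier theorems. Say that $X$ has the \emph{Marcinkiewicz--Zygmund property} $\mathrm{MZ}_{p,q}$ if every bounded operator from an $L^p$-space to an $L^q$-space extends to $X$. This property has been studied in Banach space theory (see \cite{DJ,Jun,Kwa}), and it is trivially sufficient. Our main result says that it is also necessary, and that one multiplier tests it.

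\begin{theorem}\label{thm:main}
Let $d\in\N$ and $1<p<q<\infty$ with $p,q\neq2$. There is a $K\in L^1(\R^d)$ such that, for $m=\wh K$, the operator $T_m:L^p(\R^d)\to L^q(\R^d)$ is bounded and
\begin{equation}\label{eq:main}
\|T\|_X\leq\|T\|\,\|T_m\|_X
\end{equation}
for every Banach space $X$ and every bounded operator $T:L^p(\mu)\to L^q(\nu)$. In particular, the following are equivalent:
\begin{enumerate}[$(1)$]
\item $T_m$ extends to $X$;
\item every Fourier multiplier operator from $L^p(\R^d)$ to $L^q(\R^d)$ extends to $X$;
\item $X$ has $\mathrm{MZ}_{p,q}$.
\end{enumerate}
\end{theorem}

The theorem comes from a scalar statement: every contraction from $\ell^p_n$ to $\ell^q_n$ is, up to an arbitrarily small error, the matrix of $T_m$ with respect to two families of disjointly supported functions.

Since (2) and (3) are also equivalent for $p=q=2$, one might expect the condition $p,q\neq2$ to be unnecessary. It cannot be dropped.

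\begin{theorem}\label{thm:two}
Let $q\geq4$ be an even integer. There is a separable reflexive Banach space $X$ without $\mathrm{MZ}_{2,q}$ to which, for every $d$, all Fourier multiplier operators from $L^2(\R^d)$ to $L^q(\R^d)$ extend. Its dual has the same properties for the pair $(q',2)$.
\end{theorem}

For $1<p<q<\infty$ this leaves only the pairs $(2,q)$ and $(q',2)$ with $q$ not an even integer, which we do not settle. In Corollary \ref{cor:geometry} we deduce that, for $p<2<q$, condition (2) forces type $p$, cotype $q$ and Pisier's property $(\alpha)$. By contrast, Proposition \ref{prop:weak} shows that H\"ormander's scalar symbols do not need type $p$ and cotype $q$.

The proof of Theorem \ref{thm:main} starts from a multiplier from $L^2$ to $L^q$ on a torus which has two essentially different extremal functions with the same Fourier moduli. Because $p\neq2$, a small perturbation on the side of $L^p$ can favour either one. Tensor powers then give any number of operators with a common almost extremal input and almost disjoint outputs, and these can encode an arbitrary matrix. They have vector-valued inputs, which we remove by a random construction.

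We use some classical devices. The power series in Lemma \ref{lem:ties}, with its coefficients of both signs, comes from counterexamples to the majorant property \cite{Boas,GGPRY,HL}. Inequality \eqref{eq:hyper} on $\T^N$ is a case of hypercontractivity \cite{Bon,Wei}. The tensorization in Proposition \ref{prop:row} is a bilinear form of the argument in \cite{Bec,Bon}. Theorem \ref{thm:two} rests on the majorant property of even exponents \cite{HL}.

Section \ref{sec:prel} contains definitions and auxiliary lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:two} in Section \ref{sec:two}. Section \ref{sec:comp} relates the results to type and cotype.

\subsection{Notation and terminology}

Banach spaces are complex and measures are $\sigma$-finite. Throughout, $1<p<q<\infty$ and $\frac1r=\frac1p-\frac1q$. Adjoints refer to the pairing $\lb f,g\rb=\int f\bar g$. We say that $g$ \emph{norms} $f$ if $g$ has norm one in the dual space and $\lb f,g\rb=\|f\|$. The Euclidean norm is $|\cdot|$, and $|k|_1=\sum_i|k_i|$. Matrices act from $\ell^p_n$ to $\ell^q_n$, and distances between them are measured entrywise. A \emph{torus} is a group isomorphic to a finite power of the unit circle $\T$, with normalized Haar measure.

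\section{Preliminaries}\label{sec:prel}

\subsection{Compressions}

An $n\times n$ matrix $B$ is a \emph{compression} of $T:L^p(\mu)\to L^q(\nu)$ if
\[
B_{ij}=\lb Tf_j,g_i\rb
\]
for disjointly supported $f_1,\dots,f_n$ in the unit ball of $L^p(\mu)$ and disjointly supported $g_1,\dots,g_n$ in the unit ball of $L^{q'}(\nu)$. We call these the \emph{test functions}. In this case $B^*$ is a compression of $T^*$.

\begin{lemma}\label{lem:comp}
For every Banach space $X$ one has $\|T\|_X=\sup_B\|B\|_X$, where $B$ runs over the compressions of $T$.
\end{lemma}

\begin{proof}
The maps $(x_j)\mapsto\sum_jf_jx_j$ from $\ell^p_n(X)$ to $L^p(\mu;X)$ and $F\mapsto(\int F\bar g_i)_i$ from $L^q(\nu;X)$ to $\ell^q_n(X)$ are contractions. Hence $\|B\|_X\leq\|T\|_X$. For the converse, test $T\otimes I_X$ on simple functions with values in $X$ and $X^*$, and take normalized indicators for $f_j$ and $g_i$.
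\end{proof}

\subsection{Row multipliers}

Let $G$ be a torus and $(\Omega,\mu)$ a finite measure space. Let $\Gamma\subseteq\wh G$ be finite and let $k_\gamma$, $\gamma\in\Gamma$, be bounded measurable functions on $\Omega$. Let $R_\omega$ be the multiplier on $G$ with symbol $(k_\gamma(\omega))_{\gamma\in\Gamma}$. We call
\[
R:L^p(G\times\Omega)\to L^q(G),\qquad Rf=\int_\Omega R_\omega f(\cdot,\omega)\ud\mu(\omega),
\]
a \emph{row multiplier}. Its adjoint is given by $R^*\psi(z,\omega)=\sum_\gamma\overline{k_\gamma(\omega)}\wh\psi(\gamma)\gamma(z)$. Tensor products of row multipliers are row multipliers.

\subsection{A norm which depends on phases}

The next lemma is where the assumption $p\neq2$ will enter.

\begin{lemma}\label{lem:phase}
Let $s\in(1,\infty)\setminus\{2\}$. There are a finite positive measure $\nu$ on the unit sphere of $\C^4$ and a $\kappa>0$ such that, for $v\neq0$,
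\[
P(v):=\int\Big|\sum_{l=1}^4v_l\omega_l\Big|^s\ud\nu(\omega)=|v|^s+\kappa|v|^{s-4}\re(v_1v_2\bar v_3\bar v_4).
\]
\end{lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_4$ be independent standard complex Gaussians, let $|v|=1$ and put $Z=\sum_l v_l\zeta_l$. The Wick product $\bar\zeta_1\bar\zeta_2\zeta_3\zeta_4$ has conditional expectation $v_1v_2\bar v_3\bar v_4(|Z|^4-4|Z|^2+2)$ given $Z$. Since $\E|Z|^{2a}=\Gamma(1+a)$,
\[
\E\big(|Z|^s\bar\zeta_1\bar\zeta_2\zeta_3\zeta_4\big)=\Gamma(1+\tfrac s2)\,\tfrac s2(\tfrac s2-1)\,v_1v_2\bar v_3\bar v_4.
\]
By polar coordinates we can take for $\nu$ a multiple of $(1\pm\re(\bar\omega_1\bar\omega_2\omega_3\omega_4))\ud\omega$, with the sign of $s-2$.
\end{proof}

\subsection{Random circulant matrices}

\begin{lemma}\label{lem:circ}
Let $q>2$ and $\delta\in(0,1)$. There is a $c>0$ with the following property. Let $\kappa(u)$, $u\in\Z_M$, be independent random variables of mean zero with $|\kappa(u)|\leq1$. Then, with probability tending to one as $M\to\infty$,
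\[
\Big|\sum_{x,y}\kappa(y-x)a(x)b(y)\Big|\leq M^{1/q-c}(|I||J|)^{1/q'}
\]
for all $I,J\subseteq\Z_M$ with $|I|,|J|\geq M^\delta$ and all $a,b$ with $|a|\leq\mathbf 1_I$ and $|b|\leq\mathbf 1_J$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $\Sigma$. Hoeffding's inequality, applied to the $M$ Fourier coefficients of $\kappa$, gives
\begin{equation}\label{eq:spectral}
\Sigma\leq(M|I||J|)^{1/2}\log M
\end{equation}
for all $I,J,a,b$, with probability tending to one.

Let $k=\lceil M^{\delta/5}\rceil$. Call $(x_1,\dots,x_k,y_1,\dots,y_k)$ generic if the $k^2$ differences $y_i-x_j$ are distinct. For a generic tuple and signs $a_j,b_i$, Hoeffding's inequality shows that $|\sum_{i,j}\kappa(y_i-x_j)a_jb_i|$ exceeds $k^{5/3}/4$ with probability at most $4\exp(-c'k^{4/3})$. There are at most $(2M)^{2k}$ choices of tuples and signs. So, with probability tending to one, this sum is at most $k^{5/3}$ for all generic tuples and all complex $a_j,b_i$ of modulus at most one.

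Fix such a $\kappa$. A uniformly chosen tuple in $I^k\times J^k$ fails to be generic with probability at most $k^4M^{-\delta}=O(1/k)$. Averaging $k^{-2}\sum_{i,j}\kappa(y_i-x_j)a(x_j)b(y_i)$ over these tuples gives
\begin{equation}\label{eq:sample}
\Sigma\leq CM^{-\delta/15}|I||J|.
\end{equation}
Take the geometric mean of \eqref{eq:spectral} and \eqref{eq:sample} with weights $2/q$ and $1-2/q$.
\end{proof}

\section{The universal multiplier}\label{sec:main}

\subsection{Extremal functions with the same Fourier moduli}

Let $G$ be a torus, $\Lambda\subseteq\wh G$ a finite set and $w_\chi>0$ for $\chi\in\Lambda$. Consider
\begin{equation}\label{eq:S}
S:\ell^2(\Lambda)\to L^q(G),\qquad Sh=\sum_{\chi\in\Lambda}w_\chi h_\chi\chi,
\end{equation}
normalized so that $\|S\|=1$. The set
\[
\Ex=\{\psi\in L^{q'}(G)\mid\|\psi\|_{q'}=|S^*\psi|=1\}
\]
is weakly compact. By the case of equality in H\"older's inequality, it consists of the functions $|g|^{q-2}g$ with $g=Sh$ and $\|g\|_q=|h|=1$.

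\begin{lemma}\label{lem:ties}
Let $q>2$. There are $G$ and $S$ as above, and $\gamma_1,\dots,\gamma_4\in\wh G$ with $\gamma_1\gamma_2=\gamma_3\gamma_4$, such that
\[
Q(\psi):=\wh\psi(\gamma_1)\wh\psi(\gamma_2)\overline{\wh\psi(\gamma_3)\wh\psi(\gamma_4)}
\]
has the following properties.
\begin{enumerate}[{\rm(a)}]
\item If $\psi,\psi'\in\Ex$ and $|\psi|=|\psi'|$, then $Q(\psi)=Q(\psi')$.
\item For each $\psi\in\Ex$ one has $Q(\psi)\neq0$, and there is a $\psi'\in\Ex$ with $|\wh{\psi'}|=|\wh\psi|$ and $Q(\psi')\neq Q(\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=q/2$, $b=\lceil\beta\rceil\geq2$ and $(\beta)_n=\beta(\beta-1)\cdots(\beta-n+1)$. We will take
\[
G=\{z\in\T^N\mid z^R=1\text{ for all }R\in\La\},
\]
where $\La\subseteq\Z^N$ is a subgroup with torsion-free quotient. Then $G$ is a torus and $\wh G=\Z^N/\La$. Let $\ell$ be the least value of $|R|_1$ on $\La\setminus\{0\}$. For $x\in\C^N$ put $u_x=\sum_ix_iz_i$ and $\psi_x=|1+u_x|^{q-2}(1+u_x)$. If $|x|_1<1$, then
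\begin{equation}\label{eq:series}
|1+u_x|^q=\sum_{k,l\in\N_0^N}\frac{(\beta)_{|k|_1}(\beta)_{|l|_1}}{k!\,l!}\,x^k\bar x^lz^{k-l}.
\end{equation}
The function $\psi_x$ has the same expansion with $(\beta-1)_{|l|_1}$ in place of $(\beta)_{|l|_1}$. If $\beta$ is an integer, then both sums are finite and valid for all $x$.

\emph{Step 1: the group.} If $\beta$ is an integer, let $N=2$ and $\La=\Z(2b,-1)$.

Otherwise let $N=9$, and let $j>b$ be a prime, to be fixed in Step 2. Let $A_1,A_2,A_3\in\Z^9$ be supported on three disjoint blocks of coordinates, where they equal
\[
(b-1,j,j),\qquad(b-1,-j,-j),\qquad(b-1,j,-j).
\]
Let $\La=\{\sum_in_iA_i\mid n\in\Z^3,\ \sum_in_i=0\}$. The quotient is torsion-free because each $A_i$ has coprime entries. We have $\ell=2(b-1+2j)$, attained exactly at $\pm R_1,\pm R_2,\pm R_3$, where
\[
R_1=A_1-A_2,\qquad R_2=A_2-A_3,\qquad R_3=A_3-A_1.
\]
In both cases $\ell\geq5$. So \eqref{eq:series} gives, uniformly in $j$,
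\begin{equation}\label{eq:taylor}
\int_G|1+u_x|^q=1+\beta^2|x|^2+\frac{\beta^2(\beta-1)^2}{4}\Big(2|x|^4-\sum_i|x_i|^4\Big)+O(|x|^5).
\end{equation}

\emph{Step 2: a strict inequality.} We claim that, for a suitable $j$ in the second case,
\begin{equation}\label{eq:hyper}
\|c+u_x\|_{L^q(G)}^2<|c|^2+\beta|x|^2\qquad(c\in\C,\ x\neq0).
\end{equation}
First consider $\T^N$ instead of $G$. Let $F(t)=\int_\T|1+\sqrt t\,z|^q\ud z$. Since $\partial\bar\partial|w|^q=\beta^2|w|^{q-2}$,
\[
0<(tF'(t))'=\beta^2\int_\T|1+\sqrt t\,z|^{q-2}\ud z\leq\beta^2F(t)^{1-1/\beta}.
\]
Thus $F$ is strictly increasing and $tF'(t)<\beta^2tF(t)^{1-1/\beta}$, that is, $(F^{1/\beta})'<\beta$. This gives \eqref{eq:hyper} on $\T$. The triangle inequality in $L^\beta$ extends it to $\T^N$, one variable at a time.

If $\beta$ is an integer, then $|k_1-l_1|\leq b$ in \eqref{eq:series}, so the norms of $c+u_x$ on $G$ and on $\T^2$ agree. In the other case, compare \eqref{eq:taylor} with
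\[
(1+\beta|x|^2)^\beta=1+\beta^2|x|^2+\tfrac12\beta^3(\beta-1)|x|^4+O(|x|^6).
\]
This proves \eqref{eq:hyper} for $0<|x|<r_0|c|$, with $r_0>0$ independent of $j$. The unit vectors $(c,x)$ with $|x|\geq r_0|c|$ form a compact set. As $j\to\infty$ we have $\ell\to\infty$, so the Haar measure of $G$ converges weakly to that of $\T^9$. Hence \eqref{eq:hyper} holds for large $j$, and we fix such a $j$.

\emph{Step 3: the weights, and the proof of} (a). For $0<\lambda<\beta$ let $\Lambda=\{1,z_1,\dots,z_N\}$, with weights proportional to $(1,\lambda^{-1/2},\dots,\lambda^{-1/2})$. The norm of $S$ is attained at the maximizers of
\[
\|c+u_x\|_q^2\big/(|c|^2+\lambda|x|^2).
\]
By \eqref{eq:taylor} the maximum exceeds one, so $x\neq0$ at a maximizer. By \eqref{eq:hyper} and compactness, $|x|/|c|\to0$ as $\lambda\uparrow\beta$, uniformly over the maximizers. We normalize $c=1$ and call $x$ a maximizer. Then $\Ex$ consists of the unimodular multiples of $\psi_x/\|\psi_x\|_{q'}$ for the maximizers $x$. All asymptotic statements below refer to $\lambda\uparrow\beta$ and are uniform over the maximizers. In the end $\lambda$ is fixed close to $\beta$.

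Put $\eps=|x|/\sqrt N$. Comparing $x$ with $(\eps,\dots,\eps)$ in \eqref{eq:taylor} gives $\sum_i|x_i|^4\leq N\eps^4+O(\eps^5)$. Hence
\[
|x_i|=\eps(1+o(1))\qquad(1\leq i\leq N).
\]
Write $x_i=|x_i|\omega_i$ with $\omega\in\T^N$.

Suppose that $x,y$ are maximizers and $|1+u_x|^2=t|1+u_y|^2$ on $G$. Since $\ell\geq5$, we may compare the coefficients of $z_i$ and of $z_1\bar z_2$. This gives $x=ty$ and $x_1\bar x_2=ty_1\bar y_2$. Thus $t=1$ and $x=y$, which proves (a).

\emph{Step 4: proof of} (b) \emph{for integer $\beta$.} Take $\gamma_1=\gamma_2=z_1^b$, $\gamma_3=z_2$ and $\gamma_4=1$. The exponents $n=k-l$ in the expansion of $\psi_x$ satisfy $1-b\leq n_1\leq b$, so they are distinct modulo $\La$. The coefficient of $z^n$ is $\omega^n$ times a nonnegative function of $(|x_1|,|x_2|)$, and it is nonzero for each $\gamma_l$. Replacing $x_2$ by $-x_2$ gives another maximizer, preserves $|\wh{\psi_x}|$ and changes the sign of $Q$.

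\emph{Step 5: proof of} (b) \emph{for other $\beta$.} Put $e^{i\theta_k}=\omega^{R_k}$ for $k=1,2,3$, and integrate \eqref{eq:series} over $G$. The terms with $k=l$ do not depend on $\omega$. The others sum to a positive constant times
\begin{equation}\label{eq:energy}
\eps^\ell\big(J_1\cos\theta_1+J_2\cos\theta_2+J_2\cos\theta_3+o(1)\big),
\end{equation}
uniformly in $\omega$, where
\[
J_1=(\beta)_{b-1+4j}(\beta)_{b-1},\qquad J_2=(\beta)_{b-1+j}(\beta)_{b-1+3j}\neq0.
\]
The number $J_1$ has $4j-1$ negative factors, so $J_1<0$. With $\tau=\beta-b+1\in(0,1)$,
\[
\Big|\frac{J_1}{J_2}\Big|=\prod_{n=0}^{j-1}\frac{|\tau-3j-n|}{|\tau-n|}\geq1.
\]
As $\omega$ varies, all triples with $\theta_1+\theta_2+\theta_3\in2\pi\Z$ occur. For fixed $\theta_1$, the maximum of the main term in the brackets in \eqref{eq:energy} is
\[
|J_1|(1-2t^2)+2|J_2|t,\qquad t=|\cos(\theta_1/2)|.
\]
This is maximal only at $t=|J_2|/(2|J_1|)\in(0,\frac12]$. A maximizer $x$ has optimal phases for its moduli, so $|\sin\theta_1|$ stays bounded away from zero.

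Write $R_1=n_1+n_2-n_3-n_4$ with $n_l\in\Z^9$ and $|n_l|_1<\ell/2$, and let $\gamma_l=z^{n_l}$. Each $n_l$ is the unique shortest element of $n_l+\La$. Therefore
\[
\wh{\psi_x}(\gamma_l)=\eps^{|n_l|_1}(c_l\,\omega^{n_l}+o(1))
\]
with constants $c_l\in\R\setminus\{0\}$. It follows that $Q(\psi_x)$ is a nonzero real multiple of $e^{i\theta_1}+o(1)$, so it is not real. Finally, $\bar x$ is also a maximizer, and the Fourier coefficients of $\psi_{\bar x}$ are the conjugates of those of $\psi_x$. This proves (b).
\end{proof}

\subsection{Matrices as compressions of row multipliers}

We now perturb $S$ in two ways. In the next lemma the loss in \eqref{eq:common} is of smaller order than the gain in \eqref{eq:apart}, and this is what allows us to take tensor powers.

\begin{lemma}\label{lem:pair}
Let $q>2$ and $p\neq2$. There is a $c>0$ such that, for all small $\eta>0$, there are row multipliers $V_0,V_1:L^p(G\times\Omega)\to L^q(G)$ of norm at most one and a unit vector $\phi\in L^p(G\times\Omega)$ with
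\begin{gather}
\|V_0\phi\|_q,\ \|V_1\phi\|_q\geq1-o(\eta)\qquad(\eta\downarrow0),\label{eq:common}\\
\Big\|\Big(\frac{|V_0f_0|^p+|V_1f_1|^p}{2}\Big)^{1/p}\Big\|_q\leq1-c\eta\qquad(\|f_0\|_p,\|f_1\|_p\leq1).\label{eq:apart}
\end{gather}
\end{lemma}

\begin{proof}
Let $s=p'$, let $P$ and $\nu$ be as in Lemma \ref{lem:phase}, and use the objects of Lemma \ref{lem:ties}. Put $v(\psi)=(\wh\psi(\gamma_l))_{l=1}^4$ and $v^+(\psi)=(|\wh\psi(\gamma_l)|)_{l=1}^4$. Choose $\psi_0\in\Ex$ at which $P(v^+(\psi))$ attains its maximum $P_*$ on $\Ex$. By (b) there is a $\psi_1\in\Ex$ with $|\wh{\psi_1}|=|\wh{\psi_0}|$ and $Q(\psi_1)\neq Q(\psi_0)$. For $j=0,1$ choose diagonal unitary matrices $W_j$ and $D_j$ such that $W_jS^*\psi_j$ and $D_jv(\psi_j)$ have nonnegative entries. These two vectors do not depend on $j$.

Let $\Omega$ be the disjoint union of the unit spheres of $\ell^2(\Lambda)$ and $\C^4$. On the first we use the multiple of surface measure for which $\int|\sum_\chi h_\chi\omega_\chi|^s=|h|^s$. On the second we use $\eta\nu$. Define a row multiplier $U_j$ by letting $U_j^*\psi(z,\omega)$ equal
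\[
\sum_{\chi\in\Lambda}(W_jS^*\psi)_\chi\,\chi(z)\omega_\chi\qquad\text{and}\qquad\sum_{l=1}^4(D_jv(\psi))_l\,\gamma_l(z)\omega_l
\]
on the two spheres. Because $\gamma_1\gamma_2=\gamma_3\gamma_4$,
\begin{equation}\label{eq:adjoint}
\|U_j^*\psi\|_s^s=|S^*\psi|^s+\eta P(D_jv(\psi)).
\end{equation}
Moreover $U_0^*\psi_0=U_1^*\psi_1$, and this function has norm $(1+\eta P_*)^{1/s}$. Let $\phi$ norm it. Then $\|U_j\phi\|_q^s\geq1+\eta P_*$.

Suppose that, along a sequence $\eta\to0$, functions $\psi^\eta$ in the unit ball of $L^{q'}(G)$ converge weakly to $\psi$ and satisfy
\begin{equation}\label{eq:near}
\|U_j^*\psi^\eta\|_s^s\geq1+\eta P_*-o(\eta).
\end{equation}
Since $|S^*\psi^\eta|\leq1$, \eqref{eq:adjoint} gives $\psi\in\Ex$ and $P(D_jv(\psi))\geq P_*$. But $P(D_jv(\psi))\leq P(v^+(\psi))\leq P_*$. So equality holds throughout, and the formula for $P$ shows that
\begin{equation}\label{eq:select}
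P(D_jv(\psi))=P_*\qquad\text{and}\qquad Q(\psi)/Q(\psi_j)>0.
\end{equation}
Applying this to functions at which $U_j^*$ attains its norm, we get $\|U_j\|^s=1+\eta P_*+o(\eta)$. Hence $V_j=U_j/\max(\|U_0\|,\|U_1\|)$ satisfies \eqref{eq:common}.

Suppose that there is no $c$ as in \eqref{eq:apart}. Then, along a sequence $\eta\to0$, there are $g_j^\eta=V_jf_j^\eta$ for which the left-hand side is at least $1-o(\eta)$. The triangle inequality in $L^{q/p}$ gives $\|g_j^\eta\|_q\geq1-o(\eta)$. The $g_j^\eta$ lie in a fixed finite-dimensional space, so we may assume that they converge to unit vectors $g_j$. Since $q>p$, the space $L^{q/p}$ is strictly convex, and thus $|g_0|=|g_1|$.

The functions which norm $g_j^\eta$ satisfy \eqref{eq:near} and converge to $|g_j|^{q-2}g_j$. These two limits belong to $\Ex$ and have the same modulus, so by (a) they give the same value of $Q$. Now \eqref{eq:select} yields $Q(\psi_0)/Q(\psi_1)>0$. This is impossible, as $Q(\psi_0)$ and $Q(\psi_1)$ are distinct and have the same modulus.
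\end{proof}

\begin{proposition}\label{prop:row}
Let $q>2$ and $p\neq2$. Let $A:\ell^p_n\to\ell^q_n$ be a contraction and $\eps>0$. Then some row multiplier of norm at most $2$ has a compression within $\eps$ of $A$.
\end{proposition}

\begin{proof}
Let $Z$ be a measure space and let $F_0,F_1$ be unit vectors in $L^p(Z;L^p(G\times\Omega))$. Put $\Phi_j=(\int_Z|V_jF_j(\zeta)|^p\ud\zeta)^{1/p}$. Then $\Phi_0^p+\Phi_1^p$ is an average of functions $|V_0f_0|^p+|V_1f_1|^p$ with $\|f_j\|_p=1$. By \eqref{eq:apart} and the inequality between the geometric and arithmetic means,
\begin{equation}\label{eq:onestep}
\|(\Phi_0\Phi_1)^{1/2}\|_q\leq1-c\eta.
\end{equation}
If the same operator is applied to $F_0$ and $F_1$, then this holds with bound one.

For $\alpha\in\{0,1\}^N$ let $V_\alpha=V_{\alpha_1}\otimes\dots\otimes V_{\alpha_N}$. We claim that
\begin{equation}\label{eq:tensor}
\big\||V_\alpha f|^{1/2}|V_{\alpha'}f'|^{1/2}\big\|_q\leq(1-c\eta)^{|\alpha-\alpha'|_1}\|f\|_p^{1/2}\|f'\|_p^{1/2}.
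\end{equation}
Indeed, let $f_l(z_1,\dots,z_l)\in L^p((G\times\Omega)^{N-l})$ be obtained by applying the first $l$ factors of $V_\alpha$ to $f$, and define $f_l'$ likewise. For fixed $z_1,\dots,z_{l-1}$, \eqref{eq:onestep} gives
\[
\int_G\|f_l\|_p^{q/2}\|f'_l\|_p^{q/2}\ud z_l\leq(1-c\eta)^{q|\alpha_l-\alpha_l'|}\|f_{l-1}\|_p^{q/2}\|f'_{l-1}\|_p^{q/2}.
\]
Iteration proves \eqref{eq:tensor}. In particular $\|V_\alpha\|\leq1$.

Fix $\delta\in(0,1)$. Let $k=\lceil\log(1/\delta)/(c\eta)\rceil$ and $N=nk$. Split $\{1,\dots,N\}$ into $n$ blocks of size $k$, and let $U_i=V_\alpha$, where $\alpha$ is the indicator of the $i$-th block. For $i\neq l$ the constant in \eqref{eq:tensor} for $U_i$ and $U_l$ is at most $\delta$. Since $N=O(1/\eta)$, \eqref{eq:common} allows us to fix $\eta$ so small that $u_i=U_i\phi^{\otimes N}$ satisfies $\|u_i\|_q\geq1-\delta$ for all $i$.

Define a row multiplier on $G^N$, with parameter space $\Omega^N\times\{1,\dots,n\}$, by
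\[
R(f_1,\dots,f_n)=\sum_iU_ih_i,\qquad h_i=\sum_jA_{ij}f_j.
\]
If $\sum_j\|f_j\|_p^p\leq1$, then Minkowski's inequality gives
\[
\Big(\sum_i\|h_i\|_p^q\Big)^{1/q}\leq\Big\|\Big(\sum_i|h_i|^q\Big)^{1/q}\Big\|_p\leq1.
\]
For scalars one has $\sum_i|w_i|\leq(\sum_i|w_i|^q)^{1/q}+\sum_{i<l}|w_iw_l|^{1/2}$. Hence $\|R\|\leq1+n^2\delta$.

Partition $G^N$ into sets $E_i$ such that $|u_i|=\max_l|u_l|$ on $E_i$. By \eqref{eq:tensor}, $\|u_l\mathbf 1_{E_i}\|_q\leq\delta$ for $l\neq i$, and so $\|u_i\mathbf 1_{E_i}\|_q\geq1-n\delta$. Let $g_i$ norm $u_i\mathbf 1_{E_i}$. Then
\[
\lb R(\phi^{\otimes N}\otimes e_j),g_i\rb=\sum_lA_{lj}\lb u_l,g_i\rb
\]
defines a compression of $R$ within $2n\delta$ of $A$. Take $\delta$ small.
\end{proof}

\subsection{From row multipliers to scalar multipliers}

\begin{proposition}\label{prop:scalar}
Let $q\geq p'$. Let $R$ be a row multiplier on a torus $G$ with $\|R\|\leq2$, let $B$ be a compression of $R$, and let $\eps>0$. For every large $M$ there is a Fourier multiplier operator $T$ on $G\times\Z_M$, with finitely supported symbol and $\|T\|\leq C_{p,q}$, which has a compression within $\eps$ of $B$.
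\end{proposition}

\begin{proof}
Put $s=p'$, so that $q'<s\leq q$ and $q>2$. After rescaling, $\mu$ is a probability measure. Give $\Z_M$ counting measure, and regard a function on $G\times\Z_M$ as a family $(f(x))_{x\in\Z_M}$ of functions on $G$. Choose signs $\sigma_u$ uniformly and points $\omega_u$ with law $\mu$, for $u\in\Z_M$, all independently. Define
\[
(Tf)(y)=M^{-1/s}\sum_{x\in\Z_M}\sigma_{y-x}R_{\omega_{y-x}}f(x).
\]
We show that $T$ has the required properties with probability tending to one. Constants in $O(\cdot)$ may depend on $R$, but $C_{p,q}$ does not.

Let $f_j,g_i$ be test functions for $B$. Put $\tilde f_j(x)=M^{-1/p}\sigma_{-x}f_j(\cdot,\omega_{-x})$ and $\tilde g_i=g_i\otimes\mathbf 1_{\{0\}}$. Both families are disjointly supported. By the law of large numbers, $\|\tilde f_j\|_p\to\|f_j\|_p$ and $\lb T\tilde f_j,\tilde g_i\rb\to B_{ij}$ in probability. This gives the compression, and it remains to bound $\|T\|$.

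Fix $0<\delta\leq1/(2s+4)$, with $\delta<1/s-1/q$ if $s<q$. Let $N=\lceil M^\delta\rceil$. Call a function \emph{sparse} if it vanishes outside $G\times I$ for some $I$ with $|I|\leq N$.

\emph{Step 1: $\|T^*g\|_s\leq C_{p,q}$ for all sparse $g$ with $\|g\|_{q'}\leq1$.} For fixed $g$, the type $q'$ inequality in $L^s(G\times\Omega^M)$ gives
\[
\E\|T^*g\|_s^s=\E\Big\|\sum_y\sigma_yR_{\omega_y}^*g(y)\Big\|_s^s\leq C_{p,q}\Big(\sum_y\|R^*g(y)\|_s^{q'}\Big)^{s/q'}\leq2^sC_{p,q}.
\]
Changing one pair $(\sigma_u,\omega_u)$ changes $\|T^*g\|_s^s$ by $O(N^{s+1}/M)$. By the bounded differences inequality \cite{McD}, $\|T^*g\|_s^s$ exceeds its mean by more than one with probability at most $\exp(-c_RM/N^{2s+2})$.

Now $T^*g$ depends only on the numbers $\wh{g(y)}(\gamma)$, $\gamma\in\Gamma$, which have modulus at most one. For each set $I$, choose a finite family of admissible $g$ which approximates these numbers within $N^{-2}$. In total this needs $\exp(O(N\log M))$ functions, and the resulting error in $\|T^*g\|_s$ is $O(1/N)$. Since $N\log M=o(M/N^{2s+2})$, a union bound proves the claim.

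\emph{Step 2: $\|Tf\|_q\leq C_{p,q}$ for all sparse $f$ with $\|f\|_p\leq1$.} If $s<q$, then $\|Tf\|_q=O(NM^{1/q-1/s})=o(1)$. If $s=q$, then $p=q'$ and the claim follows from Step 1, because reflection combined with complex conjugation intertwines $T$ and $T^*$.

\emph{Step 3: the remaining part.} Let $\|f\|_p=\|g\|_{q'}=1$. Order the points $x$ by decreasing $\|f(x)\|_p$ and remove the first $N$ of them from $f$. Do the same for $g$. By Steps 1 and 2 this changes $\lb Tf,g\rb$ by at most $2C_{p,q}$.

Split what is left of $f$ into the $O(\log M)$ pieces with ranks in $(\alpha,2\alpha]$, where $\alpha=2^iN<M$. Such a piece is supported on a set of $\alpha$ points, and on it
\[
|\wh{f(x)}(\gamma)|\leq\alpha^{-1/p}\leq M^{1/s-1/q}\alpha^{-1/q'}.
\]
The corresponding pieces of $g$ satisfy $|\wh{g(y)}(\gamma)|\leq\alpha^{-1/q'}$. We have
\[
\lb Tf,g\rb=M^{-1/s}\sum_{\gamma\in\Gamma}\sum_{x,y}\sigma_{y-x}k_\gamma(\omega_{y-x})\,\wh{f(x)}(\gamma)\overline{\wh{g(y)}(\gamma)}.
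\]
By Lemma \ref{lem:circ}, applied once for each $\gamma$, every pair of pieces contributes $O(M^{-c})$. The total is $o(1)$, uniformly in $f$ and $g$.
\end{proof}

\subsection{Transference to $\R^d$}

For a kernel $K$ on $\R^d$, write $\|K\|$ for the norm of $f\mapsto K*f$ from $L^p$ to $L^q$. By a compression of $K$ we mean a compression of this operator.

\begin{lemma}\label{lem:transfer}
Let $G$ be a torus and $T$ a Fourier multiplier operator on $G\times\Z_M$ with finitely supported symbol. Let $B$ be a compression of $T$ and $\eps>0$. Then there is a kernel $K$ on $\R^d$ with $\|K\|\leq10\cdot2^d\|T\|$ which has a compression within $\eps$ of $B$. The kernel and the test functions are bounded and compactly supported.
\end{lemma}

\begin{proof}
By approximation we may assume that the test functions for $B$ are continuous and have norms less than one. Replace $G=\T^k$ by the subgroup $\Z_{N_1}\times\dots\times\Z_{N_k}$, where the $N_i$ are distinct large primes, and keep the symbol. The norm of $T$ depends only on the symbol and on the $L^q$- and $L^{p'}$-norms on the span of its finitely many characters. As the $N_i$ tend to infinity, these norms converge, and so does the compression. Thus we obtain an operator $T_1$ on a cyclic group $\Z_N$, with $\|T_1\|\leq2\|T\|$ and with a compression $B_1$ within $\eps$ of $B$. After rescaling, $\Z_N$ has counting measure.

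Regard the kernel $\kappa$ of $T_1$ as a periodic function on $\Z$, and let $w_n(u)=(1-|u|/n)_+$. Convolution with $\kappa w_n$ is the average of the block diagonal parts of the matrix $(\kappa(y-x))$ over the $n$ partitions of $\Z$ into intervals of length $n$. As $p<q$, its norm is at most $\|T_1\|$ for $n=N$ and at most $2\|T_1\|$ for $n=2N$. So convolution with $\kappa'=\kappa(2w_{2N}-w_N)$ has norm at most $5\|T_1\|$. It has $B_1$ as a compression because $\kappa'=\kappa$ on $[-N,N]$.

Finally, let $D=[-\frac12,\frac12)^d$ and $K_0=\sum_u\kappa'(u)\mathbf 1_{ue_1+D}$. For each $v\in D$ the sequence $((\mathbf 1_D*f)(v+n))_{n\in\Z^d}$ has $\ell^p$-norm at most $\|f\|_p$. Convolving with $\kappa'$ along lines and integrating over $v$ gives $\|K_0\|\leq5\|T_1\|$. Spreading the test functions over the cubes $xe_1+\frac12D$ shows that $2^{-d(1-1/r)}B_1$ is a compression of $K_0$. Take $K=2^{d(1-1/r)}K_0$.
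\end{proof}

The dilation $K^\lambda=\lambda^{d-d/r}K(\lambda\,\cdot)$ has the same norm and the same compressions as $K$, while $\|K^\lambda\|_1=\lambda^{-d/r}\|K\|_1$.

\begin{lemma}\label{lem:scales}
If $H$ and $K$ are bounded and compactly supported, then
\[
\limsup_{\lambda\to\infty}\|H+K^\lambda\|\leq\max(\|H\|,\|K\|).
\]
\end{lemma}

\begin{proof}
Let $\|f\|_p=\|g\|_{q'}=1$. Let $f_1$ be the part of $f$ where $|f|^p\leq\lambda^{d/2}$, and let $f_2=f-f_1$. Then
\[
\|H*f_2\|_q\leq\|H\|_q\|f_2\|_1=O(\lambda^{-d/(2p')}),\qquad\|K^\lambda*f_1\|_q\leq\|K^\lambda\|_1\|f_1\|_q=O(\lambda^{-d/(2r)}).
\]
Split $g$ in the same way, according to $|g|^{q'}$, and use the analogous estimates for the adjoints. Uniformly in $f$ and $g$ we obtain
\[
\lb(H+K^\lambda)*f,g\rb=\lb H*f_1,g_1\rb+\lb K^\lambda*f_2,g_2\rb+o(1).
\]
Since $\frac1p+\frac1{q'}\geq1$, we have $\|f_1\|_p\|g_1\|_{q'}+\|f_2\|_p\|g_2\|_{q'}\leq1$.
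\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:comp} it suffices to find $K\in L^1(\R^d)$ with $\|K\|<\infty$ such that every contraction $\ell^p_n\to\ell^q_n$ is a limit of compressions of $K$. Passing to adjoints replaces $(p,q)$ by $(q',p')$, so we may assume that $q\geq p'$. Then $q>2$.

Choose, for every $n$, a countable dense set of contractions $\ell^p_n\to\ell^q_n$. Let $(A_k)$ be a sequence in which each of these matrices occurs infinitely often. Propositions \ref{prop:row} and \ref{prop:scalar} and Lemma \ref{lem:transfer} give kernels $K_k$ with $\|K_k\|\leq C=C_{p,q,d}$, such that $K_k$ has a compression within $2^{-k}$ of $A_k$.

Put $H_0=0$ and $H_k=H_{k-1}+K_k^{\lambda_k}$, where $\lambda_k$ is so large that
\begin{enumerate}[(i)]
\item $\|H_k\|<C+1$ and $\|K_k^{\lambda_k}\|_1\leq2^{-k}$;
\item $|\lb K_k^{\lambda_k}*f,g\rb|\leq2^{-k}$ for the test functions $f,g$ of all earlier stages;
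\item $|\lb H_{k-1}*f,g\rb|\leq2^{-k}$ for the test functions $f,g$ of $K_k^{\lambda_k}$.
\end{enumerate}
Lemma \ref{lem:scales} and the decay of $\|K_k^\lambda\|_1$ give (i) and (ii). Condition (iii) can be met because the $L^1$-norms of the dilated test functions tend to zero. The $H_k$ converge in $L^1(\R^d)$ to a kernel $K$ with $\|K\|\leq C+1$, and $K$ has a compression within $3\cdot2^{-k}$ of $A_k$.
\end{proof}

\section{The exponent two}\label{sec:two}

In this section $p=2$ and $q=2k$ with an integer $k\geq2$. Let $N=n^k$ and let $\xi_1,\dots,\xi_N$ be independent and uniformly distributed on the unit sphere of $\C^n$. For $\mathbf v=(v_1,\dots,v_q)\in(\C^n)^q$ put
\[
\pi_i(\mathbf v)=\prod_{l=1}^k\lb v_l,\xi_i\rb\overline{\lb v_{k+l},\xi_i\rb},\qquad B(\mathbf v)=\sum_{i=1}^N\big(\pi_i(\mathbf v)-\E\pi_i(\mathbf v)\big).
\]
Let $h_\delta$ be the nearest point projection of $\C$ onto the disc $\{|w|\leq\delta\}$. We first show that $B$ is close to the sum of its large terms.

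\begin{lemma}\label{lem:points}
There is a $C_0=C_0(q)$, and for each $\eps>0$ a $\delta_0\in(0,1)$, such that for each $\delta\in(0,\delta_0]$ the following holds with probability tending to one as $n\to\infty$. For all unit vectors $v,v_1,\dots,v_q$,
\begin{gather}
\sum_i|\lb v,\xi_i\rb|^q\leq C_0,\label{eq:upper}\\
\Big|B(\mathbf v)-\sum_i\big(\pi_i(\mathbf v)-h_\delta(\pi_i(\mathbf v))\big)\Big|\leq\eps.\label{eq:large}
\end{gather}
\end{lemma}

\begin{proof}
For a unit vector $v$ one has $\E|\lb v,\xi_i\rb|^{2j}\leq j!\,n^{-j}$. Fix unit vectors $v_l$ and $\delta\in(0,1]$. Put $Y_i=h_\delta(\pi_i)$ and $Z_i=n|\pi_i|^{1/k}$. Since $Z_i\leq\frac nq\sum_l|\lb v_l,\xi_i\rb|^2$, we have $\E e^{Z_i/2}\leq2$. With $a=\frac14\delta^{1/k-1}$,
\[
an|Y_i|\leq Z_i/4\qquad\text{and}\qquad|Y_i|\leq n^{-k}Z_i^k.
\]
The inequality $e^w\leq1+w+w^2e^{|w|}$ now gives
\[
\E\exp\big(\pm an\re(Y_i-\E Y_i)\big)\leq\exp(C_qa^2n^{2-2k}),
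\]
and the same holds for imaginary parts. As $Nn^{2-2k}\leq1$, for all $t>0$ we get
\begin{equation}\label{eq:tail}
\mathbb P\Big(\Big|\sum_i(Y_i-\E Y_i)\Big|>2t\Big)\leq4\exp(C_qa^2-atn).
\end{equation}
Take $\delta=1$, $v_1=\dots=v_q$ and a large constant $t$. A union bound over a $\frac12$-net of the sphere gives \eqref{eq:upper}.

By \eqref{eq:upper} and H\"older's inequality, $\sum_i(Y_i-\E Y_i)$ is Lipschitz in each $v_l$ with constant $C_0+k!$. To bound it by $\eps/2$, it therefore suffices to bound it by $\eps/4$ on a net of cardinality $\exp(C_{q,\eps}n)$. This follows from \eqref{eq:tail} if $\delta$ is small. Finally, $N\E|\pi_i-Y_i|\leq N\delta^{-1}\E|\pi_i|^2\to0$, uniformly in $\mathbf v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Fix $\lambda\in\N$. Let $\eps=1/\lambda$ and let $\delta=\delta_0$ be as in Lemma \ref{lem:points}. Put $Y=C_0\delta^{2-q}$, and choose $J\in\N$ with $Y^kJ^{1-k}\leq\eps$. For large $n$ fix points $\xi_i$ which satisfy \eqref{eq:upper}, and which satisfy \eqref{eq:large} both for $\delta$ and for $\delta'=\min(\delta,\eps/J)$. Let $X_\lambda$ be $\C^n$ with the norm given by
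\[
\|v\|^q=|v|^q+\lambda\max_{|I|\leq J}\sum_{i\in I}|\lb v,\xi_i\rb|^q.
\]
From \eqref{eq:large} for $\delta'$ we get
\begin{equation}\label{eq:normB}
\|v\|^q\leq3|v|^q+\lambda B(v,\dots,v).
\end{equation}
Let $\tau_i(v)=|\lb v,\xi_i\rb|$ if this number is at least $\delta|v|$, and $\tau_i(v)=0$ otherwise. For unit vectors, $|\pi_i(\mathbf v)|\geq\delta$ forces every factor of $\pi_i(\mathbf v)$ to have modulus at least $\delta$. So \eqref{eq:large} for $\delta$ gives, for all $\mathbf v$,
\begin{equation}\label{eq:Bmajor}
|B(\mathbf v)|\leq\sum_i\prod_{l=1}^q\tau_i(v_l)+\eps\prod_{l=1}^q|v_l|.
\end{equation}

\emph{Step 1: $\|T_m\|_{X_\lambda}\leq6^{1/q}\|T_m\|$ for every multiplier $m$.} Let $\|T_m\|=1$. By Bernstein's inequality and duality, $m\in L^2_{\rm loc}$. By Plancherel's theorem, $\|\F^{-1}(|m|\varphi)\|_q\leq\|\varphi\|_2$ for all bounded $\varphi$ with compact support.

Let $\wh f\in C_c^\infty(\R^d;X_\lambda)$ with $\|f\|_{L^2(\R^d;X_\lambda)}=1$, and put $F=T_mf$. Minkowski's inequality gives $\int|F|^q\leq1$. The form $B$ is linear in its first $k$ arguments and conjugate-linear in the others. Hence
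\[
\int_{\R^d}B(F,\dots,F)=\int_{\eta_1+\dots+\eta_k=\eta_{k+1}+\dots+\eta_q}B\big(\wh F(\eta_1),\dots,\wh F(\eta_q)\big)\ud\eta_1\cdots\mathrm d\eta_{q-1}.
\]
By \eqref{eq:Bmajor} this is at most
\[
\sum_i\big\|\F^{-1}(|m|\tau_i(\wh f\,))\big\|_q^q+\eps\big\|\F^{-1}(|m||\wh f\,|)\big\|_q^q\leq\sum_iy_i^k+\eps,
\]
where $y_i=\|\tau_i(\wh f\,)\|_2^2$.

By \eqref{eq:upper}, $\sum_i\tau_i(v)^2\leq Y|v|^2$, so $\sum_iy_i\leq Y$. Let $I$ index the $J$ largest of the $y_i$. Then $\sum_{i\notin I}y_i^k\leq Y^kJ^{1-k}\leq\eps$. Also $y_i\leq\|\lb f(\cdot),\xi_i\rb\|_2^2$, so that
\[
\Big(\sum_{i\in I}y_i^k\Big)^{1/k}\leq\int_{\R^d}\Big(\sum_{i\in I}|\lb f(x),\xi_i\rb|^q\Big)^{1/k}\ud x\leq\lambda^{-1/k}.
\]
Thus $\int B(F,\dots,F)\leq3\eps$, and \eqref{eq:normB} gives $\int\|F\|^q\leq6$.

\emph{Step 2: an operator with large norm on $X_\lambda$.} Let $\Sigma$ be the unit sphere of $\C^n$ with normalized measure. Define $T_\lambda:L^2(\Sigma)\to\ell^q_N$ by
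\[
(T_\lambda\varphi)_i=\sqrt n\int_\Sigma\varphi(\omega)\lb\xi_i,\omega\rb\ud\omega.
\]
Bessel's inequality and \eqref{eq:upper} give $\|T_\lambda\|\leq C_0^{1/q}$. The function $\Phi(\omega)=\omega$ is mapped to $(n^{-1/2}\xi_i)_i$, whose norm in $\ell^q_N(X_\lambda)$ is at least $\lambda^{1/q}$. On the other hand,
\[
\int_\Sigma\|\Phi\|^q\leq1+\lambda J\Big(\sum_i\int_\Sigma|\lb\omega,\xi_i\rb|^{2q}\ud\omega\Big)^{1/2}\leq1+\lambda J(q!\,n^{-k})^{1/2}\leq2
\]
for large $n$. Therefore $\|T_\lambda\|_{X_\lambda}\geq(\lambda/2)^{1/q}$.

Let $X$ be the $\ell^2$-sum of the $X_\lambda$. By Step 1 and Minkowski's inequality all multipliers extend to $X$. The direct sum of the $T_\lambda$ is a bounded operator from an $L^2$-space to $\ell^q$ which does not extend to $X$. The statement on $X^*$ follows by taking adjoints.
\end{proof}

\begin{problem}
Does Theorem \ref{thm:two} hold for every $q\in(2,\infty)$?
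\end{problem}

\section{Consequences and comparison}\label{sec:comp}

Recall that $X$ has property $(\alpha)$ if double Rademacher sums $\sum_{i,j}r_ir_j'x_{ij}$ in $L^2(X)$ are unconditional, with a uniform constant (see \cite{HNVW,Pis78}).

\begin{corollary}\label{cor:geometry}
Let $1<p<2<q<\infty$. If all Fourier multipliers from $L^p(\R^d)$ to $L^q(\R^d)$ extend to $X$, then $X$ has type $p$, cotype $q$ and property $(\alpha)$. Conversely, they all extend to every $p$-convex and $q$-concave Banach lattice. In particular, they all extend to $L^u(0,1)$ if and only if $p\leq u\leq q$, and to the Schatten class $\mathcal S^u$ if and only if $u=2$.
\end{corollary}

\begin{proof}
By Khintchine's inequality and duality, the maps
\[
(a_j)\mapsto\sum_ja_jr_j,\qquad f\mapsto(\E fr_j)_j,\qquad f\mapsto\sum_{i,j}\pm\E(fr_ir_j')\,r_ir_j'
\]
are bounded from $\ell^p$ to $L^q$, from $L^p$ to $\ell^q$ and from $L^p$ to $L^q$, uniformly in the signs. By \eqref{eq:main} and Kahane's inequality they yield type $p$, cotype $q$ and property $(\alpha)$, respectively. In a Banach lattice, $(\sum_i|(Ax)_i|^q)^{1/q}\leq\|A\|(\sum_j|x_j|^p)^{1/p}$ for every matrix $A$, which gives the converse. The last assertion follows because $\mathcal S^u$ fails property $(\alpha)$ for $u\neq2$ \cite{Pis78}.
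\end{proof}

The use of double Rademacher sums here follows Pisier's construction of multipliers which are not completely bounded \cite[Chapter 8]{Pis98}. For $p<u<q$ the class $\mathcal S^u$ satisfies the type and cotype assumptions of \cite[Theorem 1.1]{RV}, so these assumptions do not suffice for all scalar multipliers. For H\"ormander's scalar symbols, on the other hand, they can be weakened to a condition on the difference of the reciprocal exponents.

\begin{proposition}\label{prop:weak}
Let $X$ have type $p_0\in(1,2]$ and cotype $q_0\in[2,\infty)$. Let $1<p<2<q<\infty$ with $\frac1{p_0}-\frac1{q_0}<\frac1r<\frac12$. Then $\|T_m\|_X\leq C\|m\|_{L^{r,\infty}(\R^d)}$ for all scalar symbols $m$.
\end{proposition}

\begin{proof}
Choose $\rho>r$ with $\frac1{p_0}-\frac1{q_0}<\frac1\rho$. We use two known results. First, $\|S\otimes I_X\|_{L^2(X)\to L^2(X)}\leq C\|S\|_{\mathcal S^\rho}$ for operators $S$ on $L^2$ (see \cite[Section 3]{dlS}). Second, for $2<a<\infty$ Cwikel's estimate \cite{Cwi} states that $\|wT_m\|_{\mathcal S^{a,\infty}}\leq C\|w\|_a\|m\|_{L^{a,\infty}}$ on $L^2(\R^d)$.

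Let $\|m\|_{L^{r,\infty}}=1$, $\frac1{r_1}=\frac12-\frac1q$ and $\frac1{r_2}=\frac1p-\frac12$. Write $m=m_1m_2$ with $|m_i|=|m|^{r/r_i}$. If $w_i\geq0$ and $\|w_i\|_{r_i}=1$, then
\[
w_1T_mw_2=(w_1T_{m_1})(w_2T_{\bar m_2})^*
\]
has bounded norm in $\mathcal S^{r,\infty}\subseteq\mathcal S^\rho$, and hence on $L^2(\R^d;X)$. For a unit vector $f\in L^p(\R^d;X)$ take $w_2=\|f(\cdot)\|_X^{1-p/2}$ and apply this operator to $f/w_2$. We get $\|w_1T_mf\|_{L^2(\R^d;X)}\leq C$. The supremum over $w_1$ gives the result.
\end{proof}

For example, let $1<u<p$ with $\frac1u-\frac12<\frac1r<\frac12$. Then H\"ormander's theorem for $(p,q)$ holds in $\ell^u$, although by Corollary \ref{cor:geometry} the multiplier of Theorem \ref{thm:main} does not extend to $\ell^u$.

\end{document}
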